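\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\ev}{\underline{e}}
\newcommand{\mv}{\underline{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fq}{{\mathbb F}_q}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\GL}{\opname{GL}}
\newcommand{\gr}{\opname{Gr}}
\newcommand{\id}{\opname{id}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of positivity for quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a representation without self-extensions of an acyclic quiver. We give a short proof of the theorem of Caldero and Reineke that the non-empty quiver Grassmannians of $M$ have positive counting polynomials and positive Euler characteristics. By Cramer's rule, such a Grassmannian is a retract of an open subset of a vector bundle over a product of ordinary Grassmannians. The rest is the computation of a trace in the Chow ring. The point count needs no cohomology theory and no integral model.
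\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The Grassmannian of $e$-dimensional subspaces of $k^m$ is a disjoint union of Schubert cells. For $k=\fq$, its cardinality is therefore a polynomial in $q$ with positive coefficients, whose value at $1$ is the Euler characteristic. The coefficients can also be described without cells: they are the ranks of the Chow groups.

Now let $Q$ be a finite quiver without oriented cycles and let $M$ be a finite dimensional $kQ$-module. The submodules of $M$ with dimension vector $\ev$ form a projective scheme, the quiver Grassmannian $\gr_{\ev}(M)$. Every projective variety is of this form \cite{reineke}, so some hypothesis is needed. As in \cite{CR}, we call $M$ {\it exceptional} if $\Ext^1(M,M)=0$; it need not be indecomposable. The main theorem of Caldero and Reineke, \cite[Theorem 1]{CR}, says that a non-empty quiver Grassmannian of an exceptional module is counted over finite fields by a positive polynomial, and that its Euler characteristic is positive. This matters for cluster algebras \cite{FZ}, because these Euler characteristics give the Laurent coefficients of acyclic cluster variables \cite{CC,CK}.

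The argument of \cite{CR} rests on Lusztig's perverse sheaves. Perverse sheaves are also used by Nakajima \cite{nakajima} and Bi \cite{bi}, while Qin \cite{qin} goes through quantum cluster algebras. The simplest proof we know of, and the closest to ours, is due to Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR}. It has three stages. First, $X=\gr_{\ev}(M)$ is shown to be smooth and irreducible. Next, the diagonal of $X\times X$ is identified with the zero scheme of a section of a vector bundle with fibres $\Hom_{kQ}(U,M/U')$; expanding the top Chern class decomposes the diagonal, and a theorem of Ellingsrud and Str{\o}mme \cite{ES} applies. Finally, the point count is deduced from the cohomology by means of a smooth model over $\Z$.

The aim of this note is to replace the first two stages by one open immersion, and the third by one intersection number. We need no tangent spaces, no $\Ext$-groups between submodules and quotients, no bundle on $X\times X$ and no integral model. Apart from linear algebra, the count uses only textbook properties of Chow groups.

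In section \ref{grass} we solve a linear system to show that $\Omega\times X$, for some open subset $\Omega$ of an affine space, is open in a vector bundle over a product $Y$ of ordinary Grassmannians. This is the only place where the hypothesis on $M$ is exploited.

Section \ref{positivity} deduces the theorem. We obtain
$$\#X(\fq)=\sum_i q^i\dim A^i(X)=\sum_i q^i\dim\bigl(\eps\cdot A^i(Y)\bigr),$$
where $A^*$ is the rational Chow ring and $\eps$ is an explicit class. The last expression does not involve $M$, and its coefficients do not depend on the field. Section \ref{cluster} recalls the consequence for cluster algebras, and section \ref{remarks} contains examples.

Our contribution is the shortcut through the open immersion; the other ingredients are borrowed. The vector bundle over $Y$ is Schofield's \cite{schofield}, and the class $\eps$ goes back to Crawley-Boevey \cite{crawley}. The openness of the orbit of $M$ is already central in \cite{CR}. Generation of Chow groups by exterior products is known to pass to vector bundles and open subsets, see \cite{totaro,CL}. Reading Chow groups off a decomposition of the diagonal is the method of \cite{ES}, and counting points by intersecting the diagonal with the graph of Frobenius is Weil's idea. The formula above can also be derived from the results of \cite{CEFR} by Poincar\'e duality. No result of \cite{CR} or \cite{CEFR} is used in our proof.

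\section{Quiver Grassmannians}\label{grass}

\subsection{}
Let $k$ be any field. In this section, points may have coordinates in any commutative $k$-algebra, so that our identities are identities of schemes.

Write $Q_0$ and $Q_1$ for the sets of vertices and arrows of $Q$, and $h:s(h)\to t(h)$ for an arrow. Fix dimension vectors $0\leq\ev\leq\mv$ and spaces $V_i=k^{m_i}$ for $i\in Q_0$. The representations of $Q$ on $V=(V_i)$ are the points of
$$E=\prod_{h\in Q_1}\Hom(V_{s(h)},V_{t(h)}),$$
on which $G=\prod_i\GL(V_i)$ acts by $(g\cdot y)_h=g_{t(h)}y_hg_{s(h)}^{-1}$.

Let $M=(V,x)$ be a representation over $k$. For $y\in E$, consider the linear map
$$\phi_y:\prod_{i\in Q_0}\End(V_i)\longrightarrow E,\qquad f\longmapsto (y_hf_{s(h)}-f_{t(h)}x_h)_h.$$
The cokernel of $\phi_x$ is $\Ext^1(M,M)$, by the standard description of extensions of quiver representations \cite{ringel}. So $M$ is exceptional if and only if $\phi_x$ is onto.

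\begin{lemma}\label{cramer}
If $M$ is exceptional, there are an open neighbourhood $\Omega$ of $x$ in $E$ and a morphism $g:\Omega\to G$ such that $g(x)=1$ and $g(y)\cdot x=y$ for all $y\in\Omega$.
\end{lemma}

\begin{proof}
Choose a subspace $L$ which $\phi_x$ maps bijectively onto $E$. On the open neighbourhood of $x$ where $\phi_y|_L$ is bijective, put
$$g(y)=1-(\phi_y|_L)^{-1}(y-x).$$
This is regular in $y$ by Cramer's rule, and $g(x)=1$. Let $\Omega$ be the smaller neighbourhood where $g(y)$ is invertible. As $\phi_y(1)=y-x$, we have $\phi_y(g(y))=0$, which means that $g(y)\cdot x=y$.
\end{proof}

\subsection{}
Let $Y=\prod_i\gr_{e_i}(V_i)$, with tautological subbundles $\cu_i\subset V_i$, and set
$$\cn=\bigoplus_{h\in Q_1}{\mathcal Hom}(\cu_{s(h)},V_{t(h)}/\cu_{t(h)}),\qquad r=\operatorname{rank}\cn,\qquad d=\dim Y-r.$$
Thus $d$ is the value $\langle\ev,\mv-\ev\rangle$ of the Euler form. Each $y\in E$ defines a section of $\cn$, whose value at $U=(U_i)$ consists of the maps $U_{s(h)}\to V_{t(h)}/U_{t(h)}$ induced by the $y_h$. The quiver Grassmannian
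$$X=\gr_{\ev}(M)$$
is the zero scheme of the section defined by $x$. Let $\iota:X\to Y$ be the inclusion.

Every linear map $U_{s(h)}\to V_{t(h)}/U_{t(h)}$ is induced by a map $V_{s(h)}\to V_{t(h)}$, so these sections give a surjection of vector bundles $E\times Y\to\cn$. Its kernel
$$Z=\{(y,U)\in E\times Y\mid y_h(U_{s(h)})\subset U_{t(h)}\hbox{ for all }h\}$$
is a vector bundle $p:Z\to Y$, with $\dim Z=\dim E+d$.

\begin{proposition}\label{open}
Let $M$ be exceptional. Then
$$j:\Omega\times X\longrightarrow Z,\qquad (y,U)\longmapsto(y,g(y)U),$$
is an open immersion. In particular, if $X$ is non-empty, it is a smooth, geometrically irreducible projective variety of dimension $d$.
\end{proposition}

\begin{proof}
The same formula defines an automorphism of $\Omega\times Y$. Since $y=g(y)\cdot x$, the collection $U$ is stable under $x$ if and only if $g(y)U$ is stable under $y$. Hence this automorphism carries $\Omega\times X$ onto $Z\cap(\Omega\times Y)$, which is open in $Z$. The last assertion follows, because $Z$ and $\Omega$ are smooth and geometrically irreducible, of dimensions $\dim E+d$ and $\dim E$.
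\end{proof}

\section{Positivity}\label{positivity}

\subsection{}
For a smooth variety $S$ over $k$, let $A^*(S)$ be its Chow ring with rational coefficients, graded by codimension. For $S$ projective, $\int c$ denotes the degree of the zero-dimensional part of a class $c$. Besides pull-back, push-forward and the projection formula, we use the following facts from \cite{fulton}.
\begin{itemize}
\item[(a)] Pull-back to an open subset, or to the total space of a vector bundle, is surjective (Propositions 1.8 and 1.9).
\item[(b)] Since $Y$ is paved by Schubert cells, $A^*(Y\times S)$ is spanned by the exterior products $a\times b$ (Example 1.10.2).
\item[(c)] If a section of a bundle of rank $r$ on $S$ has a zero scheme which is empty or of codimension $r$, then the class of that scheme is the top Chern class (Proposition 14.1).
\item[(d)] If two smooth closed subvarieties of $S$ of complementary dimensions meet in a finite reduced scheme, then the product of their classes is the class of that scheme (Proposition 8.2).
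\end{itemize}

In the next two propositions, $M$ is exceptional and $X$ is non-empty. Let $\delta:X\to X\times X$ be the diagonal embedding and $\Delta$ its image.

\begin{proposition}\label{diagonal}
There are finitely many classes $a_\nu\in A^{n_\nu}(Y)$ and $b_\nu\in A^{d-n_\nu}(X)$ such that
\begin{equation}\label{dec}
[\Delta]=\sum_\nu\iota^*a_\nu\times b_\nu.
\end{equation}
\end{proposition}

\begin{proof}
Put $u(U)=(x,U)$. As $g(x)=1$, the map $\iota\times\id$ is the composite
$$X\times X\xrightarrow{\ u\times\id\ }\Omega\times X\times X\xrightarrow{\ j\times\id\ }Z\times X\xrightarrow{\ p\times\id\ }Y\times X.$$
The first arrow has a left inverse, the second is an open immersion and the third is a vector bundle. So pull-back along each of them is surjective, by (a) for the last two. Hence $[\Delta]$ is the pull-back of a class in $A^d(Y\times X)$, and we conclude by (b).
\end{proof}

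Let $\eps=c_r(\cn)\in A^r(Y)$. By (c) and proposition \ref{open}, we have $\iota_*[X]=\eps$.

\begin{proposition}\label{trace}
For every $i$,
$$\sum_{\nu\,:\,n_\nu=i}\int\iota^*a_\nu\cdot b_\nu=\dim A^i(X)=\dim\bigl(\eps\cdot A^i(Y)\bigr).$$
\end{proposition}

\begin{proof}
Let $p_1,p_2$ be the projections of $X\times X$. For $c\in A^*(X)$, the projection formula gives $[\Delta]\cdot p_2^*c=\delta_*c$, so that $p_{1*}([\Delta]\cdot p_2^*c)=c$. The same holds with $p_1$ and $p_2$ exchanged. Substituting \eqref{dec}, we get
\begin{equation}\label{identity}
c=\sum_\nu\Bigl(\int b_\nu\cdot c\Bigr)\,\iota^*a_\nu,\qquad
c=\sum_\nu\Bigl(\int \iota^*a_\nu\cdot c\Bigr)\,b_\nu.
\end{equation}
The first formula shows that $\iota^*$ is onto and that $A^i(X)$ is finite dimensional. It also writes the identity map of $A^i(X)$ as a sum of maps of rank at most one, indexed by the $\nu$ with $n_\nu=i$. Taking traces gives the first equality.

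Since $\int\iota^*a_\nu\cdot c=\int a_\nu\cdot\iota_*c$, the second formula shows that $\iota_*$ is injective. Therefore $A^i(X)\simeq\iota_*\iota^*A^i(Y)=\eps\cdot A^i(Y)$.
\end{proof}

\subsection{}
Define
$$P_{\ev,\mv}(t)=\sum_i\dim\bigl(\eps\cdot A^i(Y)\bigr)\,t^i\in\Z_{\geq0}[t].$$
This polynomial depends only on $Q$, $\ev$ and $\mv$. Indeed, by Schubert calculus \cite[14.7]{fulton}, the ring $A^*(Y)$ is generated by the Chern classes of the $\cu_i$ with relations independent of $k$, and $\eps$ is a universal polynomial in these classes.

As in \cite{CR}, let $\chi_c$ be the Euler characteristic of $l$-adic cohomology with proper support, taken over an algebraic closure of $k$.

\begin{theorem}\label{main}
Let $Q$ be an acyclic quiver and let $M$ be an exceptional representation of $Q$, with dimension vector $\mv$, over any field $k$.
\begin{itemize}
\item[(i)] If $\gr_{\ev}(M)$ is empty, then $P_{\ev,\mv}=0$. Otherwise $P_{\ev,\mv}$ has degree $d=\langle\ev,\mv-\ev\rangle$, and all its $d+1$ coefficients are positive integers.
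\item[(ii)] If $k=\fq$, then $\#\gr_{\ev}(M)(\fq)=P_{\ev,\mv}(q)$.
\item[(iii)] We have $\chi_c(\gr_{\ev}(M))=P_{\ev,\mv}(1)$. In particular, $\chi_c(\gr_{\ev}(M))>0$ whenever $\gr_{\ev}(M)$ is non-empty.
\end{itemize}
\end{theorem}

\begin{proof}
If $X$ is empty, then $\eps=0$ by (c) and all assertions hold. So assume that $X$ is non-empty.

(i) By proposition \ref{trace}, the coefficient of $t^i$ is $\dim A^i(X)$. It vanishes for $i>d$. It does not vanish for $0\leq i\leq d$, since a hyperplane class $H$ satisfies $\int H^d>0$.

(ii) Let $F:X\to X$ be the Frobenius morphism, which is the identity on the underlying space and raises functions to the $q$-th power. It maps each closed subvariety of dimension $n$ to itself with degree $q^n$. As $b_\nu$ is a class of dimension $n_\nu$, the definition of push-forward gives $F_*b_\nu=q^{n_\nu}b_\nu$.

In affine coordinates $z_1,\dots,z_N$, the fixed scheme of $F$ is cut out in $X$ by the equations $z_1^q=z_1,\dots,z_N^q=z_N$. So the image of the closed embedding $(F,\id):X\to X\times X$ meets $\Delta$ in the finite reduced scheme $X(\fq)$. By (d), equation \eqref{dec} and the projection formula,
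\begin{align*}
\#X(\fq)&=\int(F,\id)^*[\Delta]=\sum_\nu\int F^*\iota^*a_\nu\cdot b_\nu\\
&=\sum_\nu\int\iota^*a_\nu\cdot F_*b_\nu=\sum_\nu q^{n_\nu}\int\iota^*a_\nu\cdot b_\nu.
\end{align*}
The last sum is $P_{\ev,\mv}(q)$ by proposition \ref{trace}.

(iii) The Euler characteristic of any smooth projective variety is the self-intersection number of its diagonal. This is the Lefschetz formula for the identity map, see \cite[Proposition 1.3.6]{kleiman}. Hence
$$\chi_c(X)=\int\delta^*[\Delta]=\sum_\nu\int\iota^*a_\nu\cdot b_\nu=P_{\ev,\mv}(1),$$
again by proposition \ref{trace}.
\end{proof}

The same polynomial serves for all fields and all exceptional modules of dimension vector $\mv$. So it does not matter which exceptional form of $M$ over $\fq$ is used to give a meaning to the notation $\gr_{\ev}(M)|_{\fq}$ of \cite{CR}, and by (i) non-emptiness does not depend on this choice either. Thus theorem \ref{main} contains \cite[Theorem 1]{CR}, in every characteristic.

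\section{Application to acyclic cluster algebras}\label{cluster}

Let ${\mathcal A}(Q)\subset\Q(v_i,\,i\in Q_0)$ be the cluster algebra of $Q$, with initial cluster $(v_i)$. By the theorem of Caldero and Keller \cite{CK}, its non-initial cluster variables are the Laurent polynomials
$$\sum_{\ev}\chi_c(\gr_{\ev}(M))\prod_{i\in Q_0}v_i^{-m_i}\prod_{h\in Q_1}v_{s(h)}^{m_{t(h)}-e_{t(h)}}v_{t(h)}^{e_{s(h)}},$$
where $M$ is indecomposable and exceptional, with dimension vector $\mv$. Theorem \ref{main} therefore recovers the application given in \cite{CR}.

\begin{corollary}
Every cluster variable of ${\mathcal A}(Q)$ is a Laurent polynomial in the $v_i$ with nonnegative integer coefficients.
\end{corollary}

\section{Remarks on constructivity}\label{remarks}

\subsection{}
The coefficients of $P_{\ev,\mv}$ are ranks of integer matrices, namely those of multiplication by $\eps$ in the Schubert basis. They can be computed without knowing $M$.

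For example, let $Q$ have $n$ arrows from a vertex $1$ to a vertex $2$, and take $\ev=(1,m_2-1)$. Then $Y$ is a product of two projective spaces, and
$$A^*(Y)=\Q[\alpha,\beta]/(\alpha^{m_1},\beta^{m_2}),\qquad\eps=(\alpha+\beta)^n.$$
For $n=1$ and $\mv=(3,3)$, the exceptional module is an isomorphism and $X$ is the variety of complete flags in $k^3$. The ranks give $1+2t+2t^2+t^3$, as expected.

For $n=2$ and $\mv=(2,2)$ there is no exceptional module. Here $\eps=2\alpha\beta$ and $P_{\ev,\mv}=1$, whereas a general module over an algebraically closed field has two submodules of dimension vector $(1,1)$. So ``exceptional'' cannot be replaced by ``general'' in theorem \ref{main}.

\subsection{}
The proof obtains each coefficient as the dimension of a vector space, and it does not produce cells. It therefore does not settle the question, raised in \cite{CR} and stated as a conjecture for exceptional modules in \cite{CEFR}, of whether $\gr_{\ev}(M)$ has a cellular decomposition.

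\end{document}
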